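\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\var}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Non-radial bifurcation for the quasi-linear H\'enon equation]{A short proof of non-radial bifurcation for the critical quasi-linear H\'enon equation in $\R^N$}
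\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions $u\in D^{1,p}(\R^N)$ of
\[
-\Delta_pu=|x|^{\al}u^{\frac{p(N+\al)}{N-p}-1},\qquad 1<p<N,\quad \al>0.
\]
Dai, Duan, Gui and Li showed that continua of non-radial solutions branch off the radial solution at an explicit sequence of exponents $\al(k)$, $k\geq2$. We give a short proof of their theorem, including all the symmetry classes and the sharp decay of $u$ and $|\nabla u|$. The proof is a single degree argument in $\R^N$, with no approximation by balls and no weighted Sobolev inequality. A multiplier removes the dilations, and one comparison with radial functions controls both the origin and infinity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns weak solutions of the critical quasi-linear H\'enon equation
\begin{equation}\label{eq}
-\Delta_pu=|x|^{\al}u^{q-1},\qquad u>0\ \text{ in }\R^N,\qquad u\in D^{1,p}(\R^N),
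\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, $N\geq2$, $1<p<N$, $\al>0$ and $q=p^*_\al:=\frac{p(N+\al)}{N-p}$. For this value of $q$, the dilations $u\mapsto\la^{\frac{N-p}{p}}u(\la\,\cdot)$ map solutions to solutions and preserve $\|\nabla u\|_{L^p}$.

\medskip

When $\al=0$, every solution is radial about some point; see \cite{Sc,V} and the references there. Symmetry can fail when $\al>0$. For $p=2$, Gladiali, Grossi and Neves \cite{GGN} found continua of non-radial solutions bifurcating at the positive even integers. Still for $p=2$, Le \cite{Le} recently obtained non-radial solutions for every $\al>2$, as well as smooth local branches at $\al=2,6,10,\dots$, which extend work of Jiang and Xiong. Dai, Duan, Gui and Li \cite{DDGL} generalized the theorem of \cite{GGN} to all $1<p<N$, and treated a Liouville equation with $p=N$ in \cite{DDGL2}. We know of no other proof of the result of \cite{DDGL} for $p\neq2$. Our purpose is to give a much shorter one.

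\medskip

Write $r=|x|$, $\theta=x/r$ and
\[
m=\frac{N-p}{p-1},\qquad \sigma=\frac{p+\al}{p-1}>1,\qquad \nu=\frac{N+\al}{p+\al}>1,\qquad y=\frac{r^\sigma}{1+r^\sigma}.
\]
Equation \eqref{eq} has the radial solution
\[
U=U_\al=\big((N+\al)m^{p-1}\big)^{\frac1{q-p}}(1-y)^{\nu-1}.
\]
We set $f=r^\al U^{q-1}=-\Delta_pU$. The linearization of $-\Delta_p$ at $U$ is
\[
\cL w=-\dv(A\nabla w),\qquad A=|U'|^{p-2}\big(I+(p-2)\,\theta\otimes\theta\big),
\]
and the linearization of \eqref{eq}, written for $w=U\phi$, is $\cL(U\phi)=(q-1)f\phi$.

For $\al=0$ this linear equation was solved in \cite{PV,FN,FZ}, and Zhang \cite{Z} expressed the whole spectrum through Jacobi polynomials. For $\al>0$, the kernel and the first eigenpair in each angular mode were computed in \cite{DDGL}. We shall use the complete list of eigenfunctions, which has the same form as for $\al=0$.

Let $H$ be the $L^2$ space with inner product $\langle v,z\rangle=\int_{\R^N}vz\,fU\md x$. Let $\cY_j$ be the space of spherical harmonics of degree $j$, and $\la_j=j(j+N-2)$. Put $a_0=b_0=0$, and for $j\geq1$ define $a_j,b_j>0$ by
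\begin{equation}\label{ab}
a_j\big(a_j+(p-1)\nu-1\big)=b_j(b_j+\nu-1)=\frac{\la_j}{(p-1)\sigma^2}.
\end{equation}

\begin{thm}\label{spec}
Let $\al>0$. There are polynomials $P_{ij}$ of degree $i$ such that the functions
\begin{equation}\label{basis}
\phi=y^{a_j}(1-y)^{b_j}P_{ij}(y)\,Y(\theta),\qquad i,j\geq0,
\end{equation}
with $Y$ running through an orthogonal basis of $\cY_j$, form an orthogonal basis of $H$. In $\R^N\setminus\{0\}$ they satisfy
\[
\cL(U\phi)=\mu_{ij}f\phi,\qquad \mu_{ij}=p-1+\frac{d(d+p\nu-1)}{\nu(\nu-1)},\qquad d=i+a_j+b_j.
\]
\end{thm}

For $k\geq1$ let
\[
\al(k)=\frac{p\sqrt{(N+p-2)^2+4(k-1)(p-1)(k+N-1)}-p(N+p-2)}{2(p-1)}.
\]
This is the nonnegative root of $\Lambda(\al)=\la_k$, where $\Lambda$ is the increasing function
\[
\Lambda(\al)=p^{-2}(p+\al)(pN+p\al-p-\al).
\]

\begin{cor}\label{count}
We have $\mu_{ij}<q-1$ if and only if $i=0$ and $\la_j<\Lambda(\al)$. We have $\mu_{ij}=q-1$ in exactly two cases:
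\begin{itemize}
\item[(a)] $(i,j)=(1,0)$, and then $\phi$ is a multiple of $\psi:=\frac{p-1}{p}-y$;
\item[(b)] $i=0$, $j\geq2$ and $\al=\al(j)$, and then $\phi$ is a multiple of $y^{\frac1p}(1-y)^{1-\frac1p}Y(\theta)$.
\end{itemize}
\end{cor}

Fix any $\gamma\in(0,m)$. Let $X$ be the space of functions $u\in D^{1,p}(\R^N)$ for which
\[
\|u\|_X=\max\Big\{\|\nabla u\|_{L^p},\ \sup_{\R^N}(1+r)^\gamma|u|\Big\}
\]
is finite. This includes the spaces used in \cite{DDGL}.

\begin{defn}\label{def}
A \emph{continuum of non-radial solutions bifurcating from $(\bar\al,U_{\bar\al})$} is a compact connected set $\mathcal C\subset(0,\infty)\times X$ with the following properties. It contains $(\bar\al,U_{\bar\al})$ and is not reduced to this point, and at each of its other points $(\al,h)$ the function $h$ is a non-radial solution of \eqref{eq} with exponent $\al$.
\end{defn}

The main result is \cite[Theorem 1.6]{DDGL}.

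\begin{thm}\label{main}
Let $N\geq2$, $1<p<N$, and let $k\geq2$ be an integer.
\begin{itemize}
\item[(i)] A continuum of $O(N-1)$-invariant non-radial solutions of \eqref{eq} bifurcates from $(\al(k),U_{\al(k)})$.
\item[(ii)] If $k$ is even, then for each $l=1,\dots,[\frac N2]$ a continuum of $O(N-l)\times O(l)$-invariant non-radial solutions bifurcates from $(\al(k),U_{\al(k)})$. Any two of these $[\frac N2]$ continua meet only at the bifurcation point.
\end{itemize}
All these solutions $h$ satisfy $h\sim|x|^{-\frac{N-p}{p-1}}$ and $|\nabla h|\sim|x|^{-\frac{N-1}{p-1}}$ as $|x|\to\infty$.
\end{thm}

\begin{rem}
Definition \ref{def} describes the sets constructed in \cite[Theorem 5.4]{DDGL}; as there, $\al$ may vary along the continuum. Our argument applies to every subgroup $G\subset O(N)$ for which the space $\cY_k^G$ of $G$-invariant elements of $\cY_k$ has odd dimension; see Theorem \ref{general}.
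\end{rem}

Two difficulties prevent a direct use of bifurcation theory. The first is that dilations make $U_\al$ degenerate for every $\al$, in the direction $U\psi$. In \cite{GGN,DDGL} this is handled by bifurcating in large balls and letting the radius tend to infinity. One must then prove that the limit of the branches is not radial, which in \cite{DDGL} takes a weighted Sobolev inequality, a Moser iteration and two Pohozaev arguments. We stay in $\R^N$ and multiply the nonlinearity by $(1-\tau\psi)^{q-1}$, where $\tau$ is the $\psi$-component of the unknown. This removes the degeneracy. Since $\psi$ is monotone in $r$, an identity of Kazdan--Warner type \cite{KW} forces $\tau=0$ at every solution. Multipliers have been used in this way for semilinear problems in \cite{GGW,DGG}; see also \cite{GGT}.

\smallskip

The second difficulty is that $\cL$ degenerates at the origin and at infinity when $p\neq2$. Near the origin, the modes in Corollary \ref{count}(b) have size $r^{\sigma/p}$, whereas $U(0)-U\sim r^\sigma$. So a small perturbation can have a much larger gradient than $U$. We never linearize near these two points. We write $u=U(1+v)$, as is done for $p=2$ in \cite{Le}, and measure $v$ in a norm that allows growth at $0$ and $\infty$. The key estimate, Proposition \ref{key}, says that the fixed point map sends a function of size $\var$ in this weak norm to a function of size $O(\var)$ in $L^\infty$. It follows from comparison with radial functions, a tool used in \cite[Proposition 4.1]{DDGL} to prove decay. After that, compactness and linearization only have to be checked on fixed annuli, where the linearized equation is uniformly elliptic. The same estimate gives the decay rates.

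\medskip

Section \ref{s2} contains the proofs of Theorem \ref{spec} and Corollary \ref{count}. Section \ref{s3} sets up the modified problem and proves the key estimate. In Section \ref{s4} we compute the index of the radial solution, and in Section \ref{s5} we deduce Theorem \ref{main}. No result of \cite{DDGL} is used.

\medskip

\noindent{\bfseries Notations.}
$B_R$ is the ball of radius $R$ about $0$ in $\R^N$, and integrals with no stated domain are over $\R^N$. The letters $c,C$ denote positive constants that may change from line to line, and $a\sim b$ means $C^{-1}b\leq a\leq Cb$. The dependence of $q,\sigma,\nu,y,U,f,\psi,H$ on $\al$ is usually not displayed. For a sequence $\al_n$ we write $U_n$, $f_n$ for the corresponding functions.

\section{Spectrum of the linearized operator}\label{s2}

Using $m=\sigma(\nu-1)$ and $N+\al=(p-1)\sigma\nu$, we find
\begin{equation}\label{id1}
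\begin{gathered}
ry'=\sigma y(1-y),\qquad rU'=-myU,\qquad r^{N-1}|U'|^{p-1}=c\,y^{(p-1)\nu},\\
rf=(N+\al)(1-y)|U'|^{p-1}.
\end{gathered}
\end{equation}
Let $\rho=y^{(p-1)\nu-1}(1-y)^{\nu-1}$. Then, for some constant $c_0>0$,
\begin{equation}\label{id2}
r^{N-2}|U'|^{p-2}U^2=c_0\rho,\qquad r^NfU=c_0(p-1)\sigma^2\nu(\nu-1)\,y(1-y)\rho.
\end{equation}
In particular, $fU\md x$ is a constant multiple of the finite measure $\rho\md y\md\theta$ on $(0,1)\times\Sp$.

\begin{proof}[Proof of Theorem \ref{spec}]
Let $\sD=y(1-y)\partial_y=\sigma^{-1}r\partial_r$. We have $\cL U=(p-1)f$ and $U\cL(U\phi)=U\phi\,\cL U-\dv(U^2A\nabla\phi)$. In polar coordinates, \eqref{id2} therefore gives
\[
\cL(U\phi)=f\Big((p-1)\phi+\frac{S\phi}{\nu(\nu-1)}\Big),\qquad
S\phi:=\frac{-1}{y(1-y)}\Big(\frac{\sD(\rho\,\sD\phi)}{\rho}+\frac{\Delta_{\Sp}\phi}{(p-1)\sigma^2}\Big).
\]
Fix $j$ and $Y\in\cY_j$. Put $g=y^{a_j}(1-y)^{b_j}$ and $e=a_j+b_j$. Then
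\[
h:=\frac{\sD g}{g}=a_j(1-y)-b_jy,\qquad \frac{\sD\rho}{\rho}=\big((p-1)\nu-1\big)(1-y)-(\nu-1)y.
\]
Hence $\sD(\rho\,\sD g)/(\rho g)=\sD h+h^2+h\,\sD\rho/\rho$ is a polynomial in $y$ of degree at most two, in which $y^2$ has the coefficient $e(e+p\nu-1)$. By \eqref{ab}, it equals $\la_j/((p-1)\sigma^2)$ at both $y=0$ and $y=1$. It follows that $S(gY)=e(e+p\nu-1)gY$. By the product rule, with $W=\rho g^2$,
\[
S(PgY)=\Big(e(e+p\nu-1)P-W^{-1}\big(y(1-y)WP'\big)'\Big)gY
\]
for every polynomial $P(y)$.

The weight $W$ has the form $y^s(1-y)^t$ with $s,t>-1$ and $s+t+1=2e+p\nu-1$. Let $P_{ij}$, $i\geq0$, be its orthogonal (Jacobi) polynomials. They are complete in $L^2((0,1),W\md y)$ and satisfy
\[
-\big(y(1-y)WP_{ij}'\big)'=i(i+s+t+1)\,WP_{ij};
\]
see \cite[Chapters III and IV]{Sz}. Thus $S\phi=d(d+p\nu-1)\phi$ with $d=i+e$. The basis property follows from the completeness of the $P_{ij}$ and of the spherical harmonics.
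\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The number $\mu_{ij}$ is strictly increasing in $d\geq0$, and it equals $p-1+\frac{p}{\nu-1}=q-1$ at $d=1$. For $j=0$ we have $d=i$, and $P_{10}$ is a multiple of $\psi$ because $\int_0^1\psi\rho\md y=0$.

For $j\geq1$, the inequality $d\leq1$ requires $i=0$. The positive roots in \eqref{ab} increase strictly with the right-hand side. They equal $\frac1p$ and $1-\frac1p$ when that side is
\[
\frac{(p-1)(p\nu-1)}{p^2}=\frac{\Lambda(\al)}{(p-1)\sigma^2}.
\]
So $a_j+b_j-1$ has the sign of $\la_j-\Lambda(\al)$. Finally, $\Lambda(\al)>\la_1$ since $\al>0$.
\end{proof}

The next lemma identifies a solution of a linear equation from test functions whose gradients are supported away from the origin. This class of test functions also appears in \cite{FZ}.

\begin{lem}\label{ident}
Let $z\in L^\infty(\R^N)$ and $g\in H$. Suppose that
\begin{equation}\label{weak}
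\int Uz\,\cL\varphi\md x=\int fg\,\varphi\md x
\end{equation}
for all $\varphi\in C_c^\infty(\R^N)$ that are constant near $0$. Then $\mu_{ij}\langle z,\phi\rangle=\langle g,\phi\rangle$ for every function $\phi$ in \eqref{basis}.
\end{lem}

\begin{proof}
Let $\varphi=U\phi$. Put $a=a_j$ if $j\geq1$ and $a=1$ if $j=0$. In both cases $a+(p-1)\nu-1>0$, by \eqref{ab} in the first. For $s=0,1,2$,
\[
r^s|\nabla^s(\varphi-\varphi(0))|\leq Cy^a\quad(0<r\leq1),\qquad r^s|\nabla^s\varphi|\leq CU\quad(r\geq1).
\]
Take $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and for small $\var>0$ use in \eqref{weak} the function
\[
\varphi_\var=\zeta(\var x)\varphi-\zeta(x/\var)\big(\varphi-\varphi(0)\big).
\]
We have $\cL\varphi_\var=\mu_{ij}f\phi$ for $2\var<r<1/\var$, and $\cL\varphi_\var=0$ for $r<\var$ and for $r>2/\var$. Since $|A|+r|\nabla A|\leq C|U'|^{p-2}$, the first identity in \eqref{id2} gives
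\[
r^NU|\cL\varphi_\var|\leq
\begin{cases}
Cy^{a+(p-1)\nu-1},&\var\leq r\leq2\var,\\
C(1-y)^{\nu-1},&1/\var\leq r\leq2/\var.
\end{cases}
\]
So the contribution of these two annuli tends to $0$ with $\var$. As $|\varphi_\var|\leq CU$, the lemma follows by dominated convergence.
\end{proof}

\section{The modified problem in $\R^N$}\label{s3}

From now on we fix a subgroup $G\subset O(N)$ and a compact interval $J\subset(0,\infty)$. All constants are uniform for $\al\in J$. We will use the bounds
\begin{equation}\label{size}
U\sim(1+r)^{-m},\qquad f\sim r^\al(1+r)^{-N-\sigma-\al}\leq(1+r)^{-N-1},\qquad r^pf\leq CU^{p-1}.
\end{equation}
We also need three standard facts.
\begin{itemize}
\item[(F1)] If $|F|\leq C(1+r)^{-N-1}$, then $-\Delta_pu=F$ has a unique weak solution $u=(-\Delta_p)^{-1}F$ in $D^{1,p}(\R^N)$, and $F_1\leq F_2$ implies $u_1\leq u_2$. (Minimize $\int\frac1p|\nabla u|^p-Fu$, and test with $(u_1-u_2)^+$.)
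\item[(F2)] If $-\Delta_pu=F$ weakly in $\Omega$, with $|u|+|F|\leq M$, and $\Omega'\Subset\Omega$, then $\|u\|_{C^{1,\beta}(\Omega')}\leq C$. Here $\beta\in(0,1)$ and $C$ depend only on $N,p,M,\Omega',\Omega$ \cite{DiB,To}.
\item[(F3)] If $w\in C^{1,\beta}(\Omega)$ weakly solves $-\dv(\tilde A\nabla w)=g$, with $\tilde A\in C^\beta(\Omega)$ uniformly elliptic, then $\|w\|_{C^{1,\beta}(\Omega')}\leq C(\|w\|_{L^\infty}+\|g\|_{L^\infty})$. Here $C$ depends only on $N,\beta,\Omega',\Omega$, the ellipticity constant and $\|\tilde A\|_{C^\beta}$ \cite[Theorem 8.32]{GT}.
\end{itemize}

\subsection{The fixed point map}

Let $\omega=r^{1/2}+r^{-1/2}$. Let $E$ be the Banach space of $G$-invariant functions $v\in C(\R^N\setminus\{0\})$ with
\[
\|v\|:=\sup\frac{|v|}{\omega}<\infty,
\]
and let $\cB_\delta=\{v\in E:\|v\|<\delta\}$. By \eqref{size}, $E$ embeds continuously in $H$. Since $\omega\to\infty$ at $0$ and at $\infty$, we have the following convergence criterion.
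\begin{itemize}
\item[(C)] A sequence in $E$ that is bounded in $L^\infty$ and converges locally uniformly in $\R^N\setminus\{0\}$ converges in $E$.
\end{itemize}

Let $\chi(s)=\max\{-\frac12,\min\{s,\frac12\}\}$. For $(\al,v)\in J\times\overline{\cB}_1$ define
\[
\tau_\al(v)=\frac{\langle v,\psi\rangle}{\langle\psi,\psi\rangle},\qquad
F(\al,v)=f\,\Big[\big(1+\chi(v)\big)\big(1-\chi(\tau_\al(v))\,\psi\big)\Big]^{q-1}.
\]
The functional $\tau_\al(v)$ is continuous in $(\al,v)$, and $|\tau_\al(v)|\leq C\|v\|$. As $|\psi|\leq1$, the square bracket lies in $[\frac14,\frac94]$. Therefore
\begin{equation}\label{Fb}
F(\al,v)\sim f,\qquad |F(\al,v)-f|\leq C\|v\|\,\omega f.
\end{equation}
We set
\[
u(\al,v)=(-\Delta_p)^{-1}F(\al,v),\qquad T(\al,v)=\frac{u(\al,v)}{U_\al}-1.
\]
By uniqueness in (F1), these functions are $G$-invariant and $T(\al,0)=0$.

\subsection{The key estimate}

\begin{prop}\label{key}
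There are $C$ and $\kappa>0$ such that, for all $(\al,v)\in J\times\overline{\cB}_1$, the function $u=u(\al,v)$ satisfies
\begin{equation}\label{keyest}
|u-U|\leq C\|v\|\,U,\qquad r|\nabla(u-U)|\leq C\|v\|^{\kappa}\,U\qquad\text{in }\R^N.
\end{equation}
In particular, $\|T(\al,v)\|_{L^\infty}\leq C\|v\|$.
\end{prop}

\begin{proof}
Let $F^+(r)$ and $F^-(r)$ be the maximum and the minimum of $F=F(\al,v)$ on $\partial B_r$. Integrating the radial equation, we find that $u^\pm=(-\Delta_p)^{-1}F^\pm$ is given by
\[
u^\pm(r)=\int_r^\infty\Theta^\pm(s)^{\frac1{p-1}}|U'(s)|\md s,\qquad
\Theta^\pm(s)=\frac{\int_{B_s}F^\pm\md x}{\int_{B_s}f\md x}.
\]
We have $\int_{B_s}\omega f\leq C(1+s^{-1/2})\int_{B_s}f$, because $f\sim r^\al$ in $B_1$ and $\int\omega f\leq C$. So \eqref{Fb} gives
\[
\Theta^\pm\sim1,\qquad|\Theta^\pm(s)-1|\leq C\|v\|(1+s^{-1/2}).
\]
Since $|U'|\leq C$ and $U\geq c$ on $(0,1)$, it follows that
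\[
|u^\pm(r)-U(r)|\leq C\|v\|\int_r^\infty(1+s^{-1/2})|U'(s)|\md s\leq C\|v\|\,U(r).
\]
By (F1), $u^-\leq u\leq u^+$. This proves the first estimate.

For $R>0$, consider $\tilde u=u(R\,\cdot)/U(R)$ and $\tilde U=U(R\,\cdot)/U(R)$ on $\{\frac12<r<2\}$. By \eqref{size} and \eqref{Fb}, these functions and their $p$-Laplacians are bounded independently of $R$. By (F2), they are bounded in $C^{1,\beta}(\{\frac34<r<\frac32\})$. Also $|\tilde u-\tilde U|\leq C\|v\|$. Interpolation between $L^\infty$ and $C^{1,\beta}$ gives $|\nabla(\tilde u-\tilde U)|\leq C\|v\|^{\beta/(1+\beta)}$ on the unit sphere, which is the second estimate.
\end{proof}

\begin{cor}\label{compact}
The maps $T:J\times\overline{\cB}_1\to E$ and $u:J\times\overline{\cB}_1\to X$ are continuous and have relatively compact images.
\end{cor}

\begin{proof}
Let $u_n=u(\al_n,v_n)$. By \eqref{keyest} and (F2), along a subsequence $\al_n\to\al$ and $u_n$ converges in $C^1_{\rm loc}(\R^N)$. Moreover,
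\[
|u_n|\leq C(1+r)^{-m},\qquad|\nabla u_n|\leq Cr^{-1}(1+r)^{-m}\in L^p(\R^N).
\]
As $\gamma<m$, the subsequence converges in $X$. By (C), $T(\al_n,v_n)$ converges in $E$ along it. If in addition $v_n\to v$ in $E$, then $F(\al_n,v_n)\to F(\al,v)$ pointwise, under the bound $C(1+r)^{-N-1}$. The limit of $u_n$ is then $u(\al,v)$, by uniqueness in (F1).
\end{proof}

\subsection{Return to the H\'enon equation}

\begin{prop}\label{solves}
There is $\delta_0\in(0,1)$ with the following property. If $\al\in J$, $\|v\|\leq\delta_0$ and $v=T(\al,v)$, then $u=U(1+v)$ solves \eqref{eq}. Moreover, $u\sim r^{-\frac{N-p}{p-1}}$ and $|\nabla u|\sim r^{-\frac{N-1}{p-1}}$ for $r\geq1$.
\end{prop}

\begin{proof}
We have $u=u(\al,v)$. For small $\delta_0$, \eqref{keyest} gives $|v|\leq\frac12$ and $r|\nabla(u-U)|\leq\frac m4U$, and $\tau:=\tau_\al(v)$ satisfies $|\tau|\leq\frac12$. Since $\frac m2U\leq r|U'|\leq mU$ for $r\geq1$, the two decay estimates follow. The truncation $\chi$ has no effect, so
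\[
-\Delta_pu=F=Q\,r^\al u^{q-1},\qquad Q:=(1-\tau\psi)^{q-1}.
\]

It remains to show that $\tau=0$. Let $u_\la=\la^{\frac{N-p}p}u(\la\,\cdot)$. By H\"older's inequality,
\[
\int Fu_\la\md x=\int|\nabla u|^{p-2}\nabla u\cdot\nabla u_\la\md x\leq\|\nabla u\|_{L^p}^p=\int Fu\md x.
\]
So the derivative of the left side vanishes at $\la=1$. Because $u+r|\nabla u|\leq CU$, we may differentiate under the integral sign and integrate by parts. Using $q\frac{N-p}{p}=N+\al$, we get
\[
0=q\int F\Big(\frac{N-p}{p}u+x\cdot\nabla u\Big)\md x=\int Q\dv(x\,r^\al u^q)\md x=-\int(x\cdot\nabla Q)\,r^\al u^q\md x.
\]
But $x\cdot\nabla Q=\tau(q-1)\sigma y(1-y)(1-\tau\psi)^{q-2}$ is $\tau$ times a positive function. Hence $\tau=0$.
\end{proof}

\section{Linearization and index of the radial solution}\label{s4}

Define a bounded self-adjoint operator $K_\al$ on $H$ by its action on the basis \eqref{basis}:
\[
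K_\al\psi=0,\qquad K_\al\phi=\frac{q-1}{\mu_{ij}}\,\phi\quad\text{for }(i,j)\neq(1,0).
\]
The next proposition shows that $K_\al$ is the derivative of $T(\al,\cdot)$ at $0$.

\begin{prop}\label{lin}
Let $\al_n\to\al$ in $J$, $t_n\to0$ with $0<t_n\leq1$, and $\|v_n\|\leq1$. Then the sequence $z_n=t_n^{-1}T(\al_n,t_nv_n)$ is relatively compact in $E$. If $v_n\to v$ in $E$, then $z_n\to K_\al v$ in $E$.
\end{prop}

\begin{proof}
By Proposition \ref{key}, $|z_n|\leq C$. Put
\[
u_n=u(\al_n,t_nv_n),\qquad w_n=U_nz_n=\frac{u_n-U_n}{t_n},\qquad g_n=\frac{F(\al_n,t_nv_n)-f_n}{t_n}.
\]
By \eqref{Fb} and \eqref{size}, $|g_n|\leq C\omega(1+r)^{-N-1}$.

Fix an annulus $\Omega\Subset\R^N\setminus\{0\}$. On $\Omega$ we have $|\nabla U_n|\geq c$, and $\nabla(u_n-U_n)\to0$ uniformly by \eqref{keyest}. Let $V(\xi)=|\xi|^{p-2}\xi$, which is smooth for $\xi\neq0$. For large $n$, the matrices
\[
A_n=\int_0^1DV\big(\nabla U_n+s\nabla(u_n-U_n)\big)\md s
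\]
are therefore defined on $\Omega$ and converge uniformly to $A$. So they are uniformly elliptic, and by (F2) they are bounded in $C^\beta(\Omega)$. Subtracting the equations for $u_n$ and $U_n$ gives
\begin{equation}\label{diff}
\int A_n\nabla w_n\cdot\nabla\varphi\md x=\int g_n\varphi\md x
\end{equation}
for every $\varphi\in C_c^\infty(\R^N)$ whose gradient is supported in $\Omega$. By (F3) and a diagonal argument, a subsequence of $w_n$ converges in $C^1_{\rm loc}(\R^N\setminus\{0\})$. By (C), $z_n$ converges in $E$ along this subsequence, to a bounded function $z$.

Now suppose that $v_n\to v$. At each $x\neq0$ the truncation has no effect for large $n$. Hence $g_n\to fg$ pointwise, where $g=(q-1)(v-\tau_\al(v)\psi)$. Let $n\to\infty$ in \eqref{diff}, using dominated convergence on the right, and integrate by parts. Since $\Omega$ is arbitrary, we obtain \eqref{weak} for all $\varphi\in C_c^\infty(\R^N)$ that are constant near $0$. The function $v-\tau_\al(v)\psi$ is the orthogonal projection of $v$ onto $\psi^\perp$, so Lemma \ref{ident} gives $z=K_\al v$. The limit does not depend on the subsequence, so the whole sequence converges.
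\end{proof}

\begin{cor}\label{necessary}
Suppose that $v_n=T(\al_n,v_n)\neq0$ and $(\al_n,v_n)\to(\al,0)$ in $J\times E$. Then $\al=\al(j)$ for some $j\geq2$, and $v_n$ is non-radial for all large $n$.
\end{cor}

\begin{proof}
Apply Proposition \ref{lin} to $t_n=\|v_n\|$ and $v_n/t_n$, for which $z_n=v_n/t_n$. Every subsequence of $v_n/t_n$ has a limit point $v$, and $v=K_\al v$ with $\|v\|=1$. Since $K_\al\psi=0$, Corollary \ref{count} shows that $\al=\al(j)$ for some $j\geq 2$, and that $v=y^{\frac1p}(1-y)^{1-\frac1p}Y(\theta)$ with $0\neq Y\in\cY_j$. Such a function is not a limit of radial functions.
\end{proof}

We use the Leray--Schauder degree, for which we refer to \cite[Chapter 2]{De}. Besides additivity and homotopy invariance, we need the index formula: if $K$ is a compact linear operator on $E$ and $I-K$ is injective, then $\deg(I-K,\cB_1,0)=(-1)^M$, where $M$ is the total algebraic multiplicity of the eigenvalues of $K$ in $(1,\infty)$.

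\begin{prop}\label{index}
If $\al\in J$ is none of the numbers $\al(j)$, then for all small $t>0$
\[
\deg\big(I-T(\al,\cdot),\cB_t,0\big)=(-1)^{M(\al)},\qquad M(\al)=\sum_{j\geq0:\ \la_j<\Lambda(\al)}\dim\cY_j^G.
\]
\end{prop}

\begin{proof}
For $\|v\|\leq1$ put $T_s(v)=s^{-1}T(\al,sv)$ if $0<s\leq1$, and $T_0(v)=K_\al v$. By Corollary \ref{compact} and Proposition \ref{lin}, the set $\{T_s(v):0<s\leq1,\ \|v\|\leq1\}$ is relatively compact in $E$, and its closure contains $K_\al(\overline{\cB}_1)$. Thus $K_\al$ is a compact operator on $E$. The same two results show that $(s,v)\mapsto T_s(v)$ is continuous.

By Corollaries \ref{count} and \ref{necessary}, if $t$ is small then $T_s$ has no fixed point with $\|v\|=1$ for $0\leq s\leq t$. Hence
\[
\deg\big(I-T(\al,\cdot),\cB_t,0\big)=\deg(I-T_t,\cB_1,0)=\deg(I-K_\al,\cB_1,0).
\]
Since $E\subset H$ and $K_\al$ is self-adjoint on $H$, its generalized eigenvectors in $E$ are eigenvectors. By Corollary \ref{count}, those with eigenvalue greater than $1$ span the space of functions
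\[
\sum_{\la_j<\Lambda(\al)}y^{a_j}(1-y)^{b_j}Y_j(\theta),\qquad Y_j\in\cY_j^G.
\]
These functions are bounded, so they all belong to $E$. The space has dimension $M(\al)$, and the index formula concludes the proof.
\end{proof}

\section{The bifurcation result: proof of Theorem \ref{main}}\label{s5}

What remains is Rabinowitz's argument \cite{R}, which we include in the local form that we need. It uses the following separation lemma \cite[Chapter I]{W}. If no connected subset of a compact metric space meets both of two disjoint closed sets, then the space splits into two disjoint compact sets, each containing one of them.

\begin{thm}\label{general}
Let $k\geq2$, and let $G\subset O(N)$ be a subgroup such that $\dim\cY_k^G$ is odd. Then a continuum of $G$-invariant non-radial solutions of \eqref{eq} bifurcates from $(\al(k),U_{\al(k)})$. These solutions have the decay stated in Theorem \ref{main}.
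\end{thm}

\begin{proof}
Let $\bar\al=\al(k)$. Choose $J$ with $\bar\al$ in its interior and containing no other $\al(j)$. Take $\delta\in(0,\delta_0]$ with $[\bar\al-\delta,\bar\al+\delta]\subset J$, and put
\[
\mathcal N=[\bar\al-\delta,\bar\al+\delta]\times\overline{\cB}_\delta,\qquad
\Sigma=\{(\al,v)\in\mathcal N:\ v=T(\al,v)\neq0\}\cup\{(\bar\al,0)\}.
\]
By Corollaries \ref{compact} and \ref{necessary}, $\Sigma$ is compact. By Corollary \ref{necessary}, we may take $\delta$ so small that $v$ is non-radial at every point of $\Sigma\setminus\{(\bar\al,0)\}$.

We claim that the component $\Sigma_0$ of $(\bar\al,0)$ in $\Sigma$ meets $\partial\mathcal N$. Suppose not. By the separation lemma, there is an open set $\cO\ni(\bar\al,0)$ with $\overline{\cO}\subset\operatorname{int}\mathcal N$ and $\partial\cO\cap\Sigma=\emptyset$. Write $\cO_\al=\{v:(\al,v)\in\cO\}$. Choose $\eta>0$ with $[\bar\al-\eta,\bar\al+\eta]\times\overline{\cB}_\eta\subset\cO$. Then choose $t\in(0,\eta)$ so small that $\|v\|>t$ at all points of $\Sigma$ with $|\al-\bar\al|\geq\eta$, and that Proposition \ref{index} holds for $\al=\bar\al\pm\eta$.

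By homotopy invariance, $\deg(I-T(\al,\cdot),\cO_\al\setminus\overline{\cB}_t,0)$ is constant on each of the two intervals where $\eta\leq|\al-\bar\al|\leq\delta$. It is zero there, because $\cO_{\bar\al\pm\delta}=\emptyset$. Additivity now gives
\[
\deg\big(I-T(\al,\cdot),\cO_\al,0\big)=(-1)^{M(\al)}\qquad\text{for }\al=\bar\al\pm\eta.
\]
The left side is constant for $|\al-\bar\al|\leq\eta$, since $\partial\cO$ contains no fixed point for these $\al$. But $M(\bar\al+\eta)-M(\bar\al-\eta)=\dim\cY_k^G$ is odd. This contradiction proves the claim.

On $\Sigma_0$, the map $(\al,v)\mapsto(\al,u(\al,v))=(\al,U_\al(1+v))$ is injective, and it is continuous into $(0,\infty)\times X$ by Corollary \ref{compact}. By Proposition \ref{solves}, its image is the required continuum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $k$. It is the direct sum of its harmonic elements and $|x|^2\mathcal P_{k-2}$, and both summands are $O(N)$-invariant. Hence
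\[
\dim\cY_k^G=\dim\mathcal P_k^G-\dim\mathcal P_{k-2}^G.
\]
For $G=O(N-1)$, the invariant polynomials are the polynomials in $x_1^2+\dots+x_{N-1}^2$ and $x_N$, so $\dim\mathcal P_k^G=[\frac k2]+1$. For $G=O(N-l)\times O(l)$, they are the polynomials in $|x'|^2$ and $|x''|^2$, where $x=(x',x'')\in\R^{N-l}\times\R^l$. So $\dim\mathcal P_k^G=\frac k2+1$ for even $k$. In both cases $\dim\cY_k^G=1$, and Theorem \ref{general} gives the continua in (i) and (ii), together with the decay estimates.

Finally, let $l<l'\leq[\frac N2]$. An element of $O(N-l')\times O(l')$ moves any given point $x$ into $\R^{N-l}\times\{0\}$. An element of $O(N-l)\times O(l)$ then moves it to $(|x|,0,\dots,0)$. A function invariant under both groups is therefore radial, so the continua in (ii) meet only at the bifurcation point.
\end{proof}

\end{document}
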